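# Quantum Black Holes Without Echoes: Sharp Bounds on Gravitational-wave Reflection at All Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Oshita and Yokokura argued that odd-parity gravitational waves enter a semi-classical horizonless black hole almost without reflection, and return as echoes only after an exponentially long time. We strengthen this to an explicit bound on the whole waveform, valid for any observation time, any multipole and any passive core, and we include the shear viscosity of the interior fluid. Let $k$ be the quantum parameter of the model, about $10^{-74}$ for a solar mass, and let $\zeta\hbar/4\pi$ be the ratio of viscosity to entropy density. Long before the echo time, the waveform differs from the Schwarzschild one by $\mathcal O(k)$. The viscosity is locally negligible, but because the entropy obeys the area law it reduces the echo amplitude by a factor of order $k^\zeta$. The deviation over all times is therefore of order $k^{\min(1,\zeta)}$, and we prove that this exponent is optimal. Within the fluid model, the Kovtun–Son–Starinets value $\zeta=1$ is exactly the threshold at which the echo falls to the level of the reflection from the surface. We obtain that reflection in closed form at leading order.

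## I. Introduction

A classical black hole returns nothing that crosses its horizon. Whether the dark compact objects seen in gravitational waves share this property is an observational question. It matters because many proposed resolutions of the singularity and information problems replace the horizon by a surface. Waves that return from the surface or the interior would appear as echoes after the ringdown [1,2].

Echoes can be delayed by the redshift inside the object [3,4]. An extreme example was recently given by Chen, Oshita and Yokokura [5]. They studied the KY model [6–8], a horizonless solution of the semi-classical Einstein equation whose bulk entropy reproduces the area law. Its surface lies at $R\simeq a(1+k/2)$, where $a$ is the Schwarzschild radius and $k\ll1$. Treating the interior as a frictionless anisotropic fluid, they found an odd-parity echo delay of order $a\sqrt k\,e^{\eta/4k}$, with $1\le\eta<2$. They inferred the absence of earlier reflections from the smallness of the jumps in the potential and from waveforms computed for $1/25\le k\le1/15$.

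This leaves the following question: how far can the signal ever depart from that of a classical black hole? The delay alone does not answer it, because weak interactions may accumulate along an exponentially long path. One such interaction is backscattering. Another is viscous damping, which was neglected in Ref. [5] because the ratio of the shear viscosity $\mu$ to the entropy density $\tilde s$ is only of order $\hbar$.

We show that backscattering does not accumulate, whereas damping does. First, we bound the reflectivity of a general static viscous interior in terms of its geometry, without freezing the fluid or using a short-wavelength approximation. Second, we convert this into a bound on the waveform. For the KY model the result is Eq. (4.17). It contains the conclusion of Ref. [5] as the case of zero viscosity and finite observation time. For $\mu/\tilde s\ge\hbar/4\pi$, it shows that *the waveform agrees with the Schwarzschild one to $\mathcal O(k)$ however long one waits*. Third, we compute the leading deviation and show that the power of $k$ cannot be improved. All results concern linear odd-parity perturbations of a static background in a classical fluid model.

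Several ingredients are known. Viscous damping of gravitational waves goes back to Hawking and Press [9]. Scattering and oscillations of viscous stars were computed in Refs. [10,11], and Ref. [10] found numerically that very viscous stars absorb much like black holes. Reference [12] pointed out that a mimicker with black-hole entropy must be strongly viscous if it obeys the conjectured Kovtun–Son–Starinets (KSS) bound [13]. Dissipation has also been used in phenomenological models of surface reflectivity [14,15]. To our knowledge, the uniform bounds, the $k^\zeta$ law and the closed-form surface reflectivity are new.

Section II summarizes the model and Sec. III gives the wave equations. The bounds are derived in Sec. IV and discussed in Sec. V.

## II. KY model

We write the metric as
$$
ds^2=-A\,dt^2+B\,dr^2+r^2d\Omega^2=A(-dt^2+dx^2)+r^2d\Omega^2, \tag{2.1}
$$
with $x=0$ at the surface $r=R$. Outside, $A=1/B=1-a/r$. We set $\varepsilon=1-a/R$.

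In the dense region $R_c\le r\le R$, where $R_c=\sqrt{2\sigma}$, the KY metric is [5]
$$
A=\varepsilon\,\frac{R^2}{r^2}\exp\!\Big(\frac{r^2-R^2}{2\sigma\eta}\Big),\qquad B=\frac{r^2}{2\sigma},\qquad 1\le\eta<2. \tag{2.2}
$$
The core $r<R_c$ was taken to be flat in Ref. [5]. We leave it unspecified. Continuity of the proper acceleration at the surface gives
$$
\varepsilon=\frac{k\,a^4}{2W^2},\qquad W=R^2-2\eta\sigma,\qquad k=\frac{\sigma\eta^2}{a^2}. \tag{2.3}
$$

Let $\rho$, $p_r$ and $p_t$ be the energy density and the radial and tangential pressures. The Einstein equation for (2.2) gives
$$
m^2\equiv16\pi G(\rho+p_t)=\frac1{\sigma\eta^2}+\frac{2(\eta-1)}{\eta r^2}+\frac{8\sigma}{r^4}\ \ge\ \frac1{\sigma\eta^2}. \tag{2.4}
$$

The entropy per proper radial length is $2\pi\sqrt{2\sigma}/\hbar G$ [7], which integrates to the area law. We write the entropy density and the viscosity as
$$
\tilde s=\frac{\sqrt{2\sigma}}{2\hbar G\,r^2},\qquad \mu=\zeta\,\frac{\hbar}{4\pi}\,\tilde s, \tag{2.5}
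$$
with a constant $\zeta\ge0$. The frictionless model has $\zeta=0$, and the KSS bound is $\zeta\ge1$.

## III. Wave equations

The equations in this section do not depend on the form (2.2). We consider any layer $R_c\le r\le R$ in which $A$, $B$ and $m^2$ are smooth and positive. It surrounds a core and is joined, with $A$ continuous, to a Schwarzschild exterior at $a<R\le2a$.

The layer is an anisotropic fluid with Navier–Stokes shear stresses. The coefficient $\mu(r)\ge0$ acts on shear within the spheres of constant $r$. A second coefficient $\mu_\perp(r)$ describes friction between neighboring spheres, and is either identically zero or positive. Both are continuously differentiable. Isotropic viscosity corresponds to $\mu_\perp=\mu$.

For a multipole $\ell\ge2$, define $\lambda=(\ell-1)(\ell+2)$ and
$$
\theta=\frac{\partial_xr}{r},\quad \kappa=\frac{\sqrt{\lambda A}}{r},\quad \delta=\frac{\sqrt\lambda}{mr},\quad \gamma=16\pi G\mu\sqrt A,\quad \gamma_\perp=16\pi G\mu_\perp\sqrt A. \tag{3.1}
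$$
As shown in Appendix A, the odd-parity Einstein equations reduce to
$$
\begin{aligned}
\partial_tp&=\partial_xq+\theta q-\gamma(p-\delta w), &\qquad \partial_tz&=-\kappa q-j,\\
\partial_tq&=\partial_xp-\theta p+\kappa z, &\qquad \partial_tw&=\gamma\delta\,(p-\delta w)-\mathcal D^\dagger j .
\end{aligned}\tag{3.2}
$$
Here $p,q,z$ describe the metric, $w$ describes the fluid velocity, and
$$
j=\gamma_\perp(z+\mathcal Dw),\qquad \mathcal Dw=\frac{r^2}{\sqrt A}\,\partial_x\frac{w}{mr^2},\qquad \mathcal D^\dagger j=-\frac1{mr^2}\,\partial_x\frac{r^2j}{\sqrt A}. \tag{3.3}
$$
We take both boundaries of the layer to be frictionless. Then $j=0$ there, and $p$ and $q$ are continuous. In vacuum, $w$ and $j$ are absent.

Without viscosity, $\Psi=rz/\sqrt A$ satisfies the master equation of Ref. [5],
$$
\partial_t^2\Psi-\partial_x^2\Psi+V\Psi=0,\qquad V=\kappa^2+\theta^2-\partial_x\theta, \tag{3.4}
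$$
with $\sqrt\lambda\,q=-\partial_t\Psi$ and $\sqrt\lambda\,p=-(\partial_x+\theta)\Psi$. In the KY model $B$ jumps at the surface, so $V$ contains a delta function of strength approximately $(1/\eta-1/2)k/a$. This term is absent from the piecewise potential of Ref. [5]. It does not affect the delay, but it is of the same order as the surface reflection. The first-order system includes it automatically.

We now take the time dependence $e^{st}$, where $s=-i\omega\neq0$ and $\operatorname{Re}s\ge0$. The ingoing and outgoing amplitudes are
$$
I=p+q,\qquad O=p-q. \tag{3.5}
$$
Multiplying each of Eqs. (3.2) by the conjugate of its own variable and adding gives the energy identity
$$
\begin{aligned}
&\operatorname{Re}s\,\big(|p|^2+|q|^2+|z|^2+|w|^2\big)+\gamma|p-\delta w|^2+\gamma_\perp|z+\mathcal Dw|^2\\
&\qquad=\partial_x\Big[\frac{|I|^2-|O|^2}{4}+\frac{\operatorname{Re}(j\bar w)}{m\sqrt A}\Big].
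\end{aligned}\tag{3.6}
$$

We assume only that the core is passive, meaning that
$$
O=\mathcal R_c(s)\,I\quad\text{at }r=R_c,\qquad \mathcal R_c\text{ analytic and }|\mathcal R_c|\le1\text{ for }\operatorname{Re}s>0. \tag{3.7}
$$
By (3.6), any regular frictionless core is passive and has $|\mathcal R_c|=1$ at real frequencies. This includes the flat core.

The reflectivity of the object is $\mathcal R=O/I$ at $r=R$. It is well defined for $\operatorname{Re}s>0$. Indeed, once $I$ is prescribed at the surface, (3.2) is a linear ordinary differential system with as many boundary conditions as its order: two if $\mu_\perp=0$, and four otherwise. Integrating (3.6) shows that the solution is unique, so it exists and is analytic in $s$. The same identity gives $|\mathcal R|\le1$. At real frequencies, $\mathcal R$ denotes the boundary value.

## IV. Analytical results

### A. Frequency-domain analysis

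Let $y=-x\in[0,X]$ be the tortoise depth in the layer, and let a prime denote $d/dy$. Integrals and norms in this subsection are over $[0,X]$. We define
$$
b=|\theta|+\frac\gamma2,\qquad K=\int(\kappa^2+\gamma^2\delta^2)\,dy,\qquad \Gamma=\int\gamma\,dy,
$$
$$
N=2\sup b+\int\Big(|\theta'|+\frac{|\gamma'|}2+3b^2\Big)dy+3K. \tag{4.1}
$$
Thus $X$ is the crossing time and $\Gamma$ measures the absorption. The frequency $N$ will control all backscattering.

Normalize $I(0)=1$ and let $M=\sup_y\max(|I|,|O|)$, so that $|p|,|q|\le M$. With $b_\pm=\theta\pm\gamma/2$ and $g_\pm=\kappa z\pm\gamma\delta w$, the equations for $p$ and $q$ become
$$
I'=-\Big(s+\frac\gamma2\Big)I-b_+O+g_+,\qquad O'=\Big(s+\frac\gamma2\Big)O-b_-I+g_-. \tag{4.2}
$$

We first control the sources $g_\pm$. Put $Q^2=\int(|z|^2+|w|^2)\,dy$. Multiply the equations for $z$ and $w$ by $\bar z$ and $\bar w$, add, and integrate using $j=0$ at the ends:
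$$
sQ^2+\int\big(\gamma\delta^2|w|^2+\gamma_\perp|z+\mathcal Dw|^2\big)dy=\int(\gamma\delta\,p\bar w-\kappa q\bar z)\,dy. \tag{4.3}
$$
Since $\operatorname{Re}s\ge0$, the modulus of the left side is at least $|s|Q^2$. It is also at least the integral on that side. The right side is at most $M\sqrt K\,Q$ in modulus. Hence
$$
Q\le\frac{M\sqrt K}{|s|},\qquad \|g_\pm\|_1\le\frac{MK}{|s|},\qquad \|j\|_2^2\le\frac{M^2K}{|s|}\sup\gamma_\perp. \tag{4.4}
$$

The terms $b_+O$ and $b_-I$ need a different treatment, because $\int\theta\,dy=\ln(R/R_c)$ is large. We remove them by a near-identity change of variables, a standard device in asymptotic integration [16]:
$$
\tilde I=I+\frac{b_+}{2s}O,\qquad \tilde O=O-\frac{b_-}{2s}I. \tag{4.5}
$$
Substitution gives, without approximation, $\tilde I'=-(s+\gamma/2)\tilde I+e_+$ and $\tilde O'=(s+\gamma/2)\tilde O+e_-$, where
$$
\begin{aligned}
e_+&=g_++\frac{(\gamma b_++b_+')\,O-b_+b_-I+b_+g_-}{2s},\\
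e_-&=g_-+\frac{(\gamma b_--b_-')\,I+b_+b_-O-b_-g_+}{2s}.
\end{aligned}\tag{4.6}
$$

Suppose that $n\equiv N/|s|\le2/3$. Then $\sup b/(2|s|)\le1/6$. Using $|b_\pm|\le b$, $\gamma\le2b$ and (4.4), we find
$$
\|e_\pm\|_1\le\frac{M}{2|s|}\,(N-2\sup b).
$$
Let $E(y)=\exp[-\int_0^y(s+\gamma/2)\,dy']$, whose modulus is nonincreasing. We integrate the equation for $\tilde I$ inward from $0$ and that for $\tilde O$ outward from $X$. Returning to $I$ and $O$ costs at most $M\sup b/(2|s|)$ at each end of the integration. Therefore
$$
|I(y)-E(y)|\le\frac{nM}2,\qquad \Big|O(y)-\frac{E(X)}{E(y)}\,O(X)\Big|\le\frac{nM}2. \tag{4.7}
$$
Together with $O(X)=\mathcal R_cI(X)$, these imply $M\le1+nM$, so $M\le3$. They also imply $|O(0)-\mathcal R_cE(X)^2|\le nM\le3n$.

If instead $n>2/3$, this last inequality is trivial, because its left side is at most 2. We have thus shown that, for all $\omega\ne0$ with $\operatorname{Im}\omega\ge0$,
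$$
\boxed{\ \big|\mathcal R-\mathcal R_c\,e^{2i\omega X-\Gamma}\big|\le\frac{3N}{|\omega|}\ } \tag{4.8}
$$
The reflectivity is a delayed and attenuated echo from the core, plus a remainder. The bound on the remainder has no explicit dependence on $X$, and no dependence on the core or on $\mu_\perp$.

The same argument bounds the ratio $\mathcal R_0=O/I$ at $r=R$ for the ingoing solution on a Schwarzschild black hole. We apply it to a vacuum layer whose inner edge approaches the horizon. The region below that edge is passive by (3.6), and the echo term disappears as $X\to\infty$ for $\operatorname{Im}\omega>0$. Here $\theta=(r-a)/r^2$ is monotonic with maximum $\varepsilon/R$. Also $\int\theta^2dy\le(\varepsilon/R)\ln(R/a)$ and $K\le\lambda\varepsilon/a$. Since $1+\ln(R/a)\le R/a$, we obtain
$$
|\mathcal R_0|\le\frac{3N_0}{|\omega|},\qquad N_0=\frac{3(\lambda+1)\varepsilon}{a}. \tag{4.9}
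$$

### B. Time-domain analysis

We next propagate these bounds to infinity, using a transfer function of the kind introduced in Ref. [17]. Consider the exterior solution that is outgoing at infinity. Normalize it so that $(O,I)=(1,\mathcal B)$ at the surface, and write $O\simeq\mathcal Te^{i\omega x}$ at infinity.

By (3.6), $e^{2x\operatorname{Im}\omega}(|O|^2-|I|^2)$ is nonincreasing in $x$, and its limit at infinity is positive. The normalization is therefore possible, and
$$
0<|\mathcal T|^2\le1-|\mathcal B|^2, \tag{4.10}
$$
with equality for real $\omega$. Both coefficients are analytic for $\operatorname{Im}\omega>0$.

For real $\omega$, time reversal $(O,I)\to(\bar I,\bar O)$ gives a second solution. To obtain $O/I=\mathcal R$ at the surface, we add to it the first solution multiplied by $(\mathcal R-\bar{\mathcal B})/(1-\mathcal B\mathcal R)$. Define the scattering amplitude by $\Psi\propto e^{-i\omega x}+\mathcal Se^{i\omega x}$ at infinity, so that $O/I\simeq-\mathcal Se^{2i\omega x}$. Then
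$$
\mathcal S=\bar{\mathcal B}\,\frac{\mathcal T}{\bar{\mathcal T}}-\frac{\mathcal T^2\mathcal R}{1-\mathcal B\mathcal R}. \tag{4.11}
$$

The Schwarzschild amplitude $\mathcal S_0$ is the same expression with $\mathcal R_0$ in place of $\mathcal R$. The first term cancels in $\mathcal S-\mathcal S_0$, which therefore extends analytically to $\operatorname{Im}\omega>0$. Multiple reflections off the light-ring barrier cannot make it large, because (4.10) gives $|\mathcal T|^2/|1-\mathcal B\mathcal R|\le1+|\mathcal B|\le2$. Hence
$$
|\mathcal S-\mathcal S_0|\le2e^{-\Gamma-2X\operatorname{Im}\omega}+\frac{6(N+N_0)}{|\omega|}. \tag{4.12}
$$

Now send in a wave $\Psi=f(t+x)$ from infinity. We assume that $f$ vanishes for negative argument and that $f$ and $\dot f$ are square integrable. Let $F(u)$ and $F_0(u)$, with $u=t-x$, be the outgoing waveforms for the object and for the black hole. Their Fourier transforms are $\mathcal S\hat f$ and $\mathcal S_0\hat f$.

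The function $\mathcal S-\mathcal S_0$ is bounded and analytic in the upper half plane, so $F-F_0$ vanishes for $u<0$ by the Paley–Wiener theorem. Plancherel's theorem on the line $\operatorname{Im}\omega=1/T$ gives
$$
\|e^{-u/T}(\dot F-\dot F_0)\|\le2e^{-\Gamma-2X/T}\|\dot f\|+6(N+N_0)\|f\|,
$$
where the norms are $L^2$ norms in time. For $u<T$ the weight is at least $1/e$. Thus, for every $0<T\le\infty$,
$$
\|\dot F-\dot F_0\|_{u<T}\le6\,e^{-\Gamma-2X/T}\,\|\dot f\|+17\,(N+N_0)\,\|f\|. \tag{4.13}
$$

### C. Application to the KY model

Substituting (2.2) and (2.5) into (3.1) gives
$$
\gamma=2\zeta\,\theta. \tag{4.14}
$$
The damping rate is $\zeta$ times the fractional rate of change of area along a radial light ray. This is a direct expression of the area law for the entropy. The redshift therefore drops out of $\Gamma$:
$$
\Gamma=2\zeta\ln\frac R{R_c},\qquad e^{-\Gamma}=\Big(\frac{2\sigma}{R^2}\Big)^{\zeta}\le(2k)^\zeta. \tag{4.15}
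$$
Although $\gamma$ is at most $\mathcal O(k/a)$, its integral diverges as $k\to0$.

In contrast, every integral in $N$ is dominated by the neighborhood of the surface. Appendix B shows that, for $k\le1/200$,
$$
N+N_0\le10\,\lambda(1+\zeta)^2\,\frac ka,\qquad X\ge\frac a3\sqrt k\,e^{\eta/4k}. \tag{4.16}
$$
Inserting these into (4.13) gives our main result. For $k\le1/200$, every $\ell\ge2$ and $\zeta\ge0$, every passive core and every $0<T\le\infty$,
$$
\boxed{\ \|\dot F-\dot F_0\|_{u<T}\le6\,(2k)^\zeta e^{-2X/T}\,\|\dot f\|+170\,\lambda(1+\zeta)^2\,\frac ka\,\|f\|\ } \tag{4.17}
$$

For $\zeta=0$, the deviation is $\mathcal O(k)$ up to the exponentially long time $T=2X/\ln(1/k)$. This proves the conclusion of Ref. [5] at physical values of $k$, with an explicit error.

For $\zeta\ge1$, we may set $T=\infty$, and the deviation is still $\mathcal O(k)$. As an example, take $k=10^{-74}$, $\ell=2$, $\zeta=1$, and a signal whose root-mean-square frequency $\|\dot f\|/\|f\|$ is at least $1/(2a)$. Then $\|\dot F-\dot F_0\|<10^{-70}\|\dot f\|$, with the entire train of echoes included.

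### D. Leading deviation and optimality

We finally compute what remains. Fix $a,\ell,\eta,\zeta$ and $s\ne0$, and let $k\to0$. We assume $\sup\gamma_\perp=\mathcal O(k)$, which covers both $\mu_\perp=0$ and $\mu_\perp=\mu$. We also assume $\zeta>0$ or $\operatorname{Re}s>0$, so that $E(X)\to0$. Then (4.7) gives $I=E+\mathcal O(k)$ and $O=o(1)$, uniformly in $y$.

The equation for $\tilde O$ integrates to
$$
\mathcal R=\frac{b_-(0)}{2s}+E(X)\tilde O(X)-\int Ee_-\,dy. \tag{4.18}
$$
The middle term is $\mathcal R_cE(X)^2+o(k)$. In $e_-$ we substitute $z=-(\kappa q+j)/s$ and $q=E/2+o(1)$.

By Appendix B, $\int\kappa^2dy$ and $\int|b_-'|\,dy$ are $\mathcal O(k)$, while $\int b^2dy$ and $\int\gamma^2\delta^2dy$ are $\mathcal O(k^2)$. With (4.4), the terms $\kappa j$ and $\gamma\delta w$ then contribute $\mathcal O(k^{3/2})$. The terms containing $\gamma b_-$, $b_+b_-$ and $b_-g_+$ contribute $\mathcal O(k^2)$. What is left is
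$$
\mathcal R=\mathcal R_cE(X)^2+\frac1{2s}\Big[b_-(0)+\int E^2(\kappa^2+b_-')\,dy\Big]+o(k). \tag{4.19}
$$

For the KY model, $b_-=(1-\zeta)\theta$. Put $\nu=sa=-i\omega a$ and $c=(1-\zeta)/\eta$, and use the variable $h=(R^2-r^2)/4\sigma\eta$. At fixed $h$, Eqs. (B1) and (B2) give
$$
y\to2a(e^h-1),\qquad E^2\to e^{-4\nu(e^h-1)},\qquad \frac ak(\kappa^2+b_-')\,dy\to(\lambda-c)\,e^{-h}dh .
$$
In addition, $ab_-(0)/k\to c$. By (B3), the rescaled integrand is bounded by a constant times $e^{-h/2}$, so dominated convergence applies.

For the black hole, (4.19) holds without its first term, because $O/I\to0$ at the horizon. Setting $r=a+(R-a)e^{-h}$, we have $y\to ah$ and $a\theta(0)/k\to1/2$. The measure $(a/k)(\kappa^2+\theta')dy$ tends to $\tfrac12(\lambda-1)e^{-h}dh$, again with dominated convergence.

Subtracting the two results gives
$$
\boxed{\ \mathcal R-\mathcal R_0=k\,\mathcal F(\nu)+\mathcal R_c\Big(\frac{2\sigma}{R^2}\Big)^{\zeta}e^{2i\omega X}+o(k)\ } \tag{4.20}
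$$
where
$$
\mathcal F(\nu)=\frac1{2\nu}\left[c+(\lambda-c)\int_0^\infty\frac{e^{-4\nu\xi}\,d\xi}{(1+\xi)^2}-\frac{\lambda+2\nu}{2(1+2\nu)}\right]. \tag{4.21}
$$
The integral equals $e^{4\nu}\mathrm E_2(4\nu)$, where $\mathrm E_2$ is the exponential integral. Thus $\mathcal F$ is analytic away from the nonpositive real axis, and $\mathcal F\simeq\lambda/4\nu$ for small $\nu$. The surface therefore reflects at order $k$ for every $\eta$ and $\zeta$, including the frictionless case.

This also shows that the exponent in (4.17) is optimal. Take the flat core, $\zeta>0$ and real $\omega\neq0$. Both reflectivities tend to zero, so (4.10) and (4.11) give
$$
|\mathcal S-\mathcal S_0|=\big(1-|\mathcal S_0|^2+o(1)\big)\,|\mathcal R-\mathcal R_0|.
$$
The prefactor tends to the Schwarzschild greybody factor, which is positive. By (4.20),
$$
\liminf_{k\to0}\frac{|\mathcal R-\mathcal R_0|}{k^{\min(1,\zeta)}}\ \ge\
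\begin{cases}(2/\eta^2)^\zeta,&\zeta<1,\\ \big||\mathcal F|-2/\eta^2\big|,&\zeta=1,\\ |\mathcal F|,&\zeta>1.\end{cases}
$$
The right side is nonzero for almost every $\omega$, because $|\mathcal F|^2$ is real analytic for $\omega\ne0$ and diverges as $\omega\to0$. Fatou's lemma and (4.17) now give, for every fixed nonzero signal $f$ and all small $k$,
$$
C_1\,k^{\min(1,\zeta)}\le\|\dot F-\dot F_0\|\le C_2\,k^{\min(1,\zeta)}, \tag{4.22}
$$
with positive constants independent of $k$. This also holds for the frictionless model, where $|\mathcal S|=1>|\mathcal S_0|$.

## V. Conclusions

A reflecting surface near the horizon gives a logarithmic echo delay [1,2]. Propagation through an interior can give a power law [3,4], and the KY model gives an exponential [5]. In the frictionless versions of these interiors, all the radiation that enters eventually returns. We have shown that this changes once the KY fluid has a viscosity of the quantum size quoted in Ref. [5]. The echo amplitude is then multiplied by $(R_c/R)^{2\zeta}$. The total deviation from a classical black hole is of exact order $k^{\min(1,\zeta)}$, so the KSS value separates the regime dominated by the echo from that dominated by the surface.

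No tuning is involved. A viscous membrane absorbs high-frequency waves perfectly only when its viscosity equals the horizon value [15]. In the KY model any fixed $\zeta\ge1$ gives a reflectivity of order $k$, because the absorption is spread over a very long path.

The surviving signatures are powers of $k$. The reflection $k\mathcal F$ originates near the surface, so it follows the ringdown after the conventional delay of about $2a\ln(1/k)$. Reference [5] also asked whether the tidal Love numbers are exponentially suppressed. Appendix C shows that the odd-parity quadrupolar response of the frictionless model is instead linear in $k$, in contrast also to the logarithmic behavior of reflecting models [18]. Both effects are far too small to observe at astrophysical masses.

The main limitation is the fluid description. The local frequency $\omega/\sqrt A$ is near-Planckian at the surface and grows inward. The Navier–Stokes law is therefore a modeling assumption there, as is the frictionless law of Ref. [5]. The factor $k^\zeta$ relies on this law throughout the dense region, and a finite relaxation time could weaken the absorption.

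The finite-time conclusion does not need the viscosity to persist. If $\mu$ is switched off by a smooth monotonic cutoff at any depth, our estimate of $N$ grows by at most $1.02\,\zeta k/a$. Equation (4.13) then still gives an $\mathcal O(k)$ deviation for an exponentially long time.

We have not treated even-parity modes, rotation, nonlinear backreaction or evaporation. A natural next step is to compute the absorption from the stress-tensor correlator in the semi-classical state.

## Appendix A: Axial perturbations with viscous anisotropic fluids

Let $i,l$ run over $(t,x)$ and let $C,D$ be indices on the unit sphere, with a colon denoting the covariant derivative there. Let $Z_C$ be an odd vector harmonic. In the Regge–Wheeler gauge we write
$$
\delta g_{iC}=r^2\alpha_iZ_C,\qquad \delta T_{iC}=(L_i+p_tr^2\alpha_i)Z_C,\qquad \delta T_{CD}=L\,(Z_{C:D}+Z_{D:C}).
$$
For any spherical background and any matter, the linearized Einstein equations are [19]
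$$
-\nabla^l\big[r^4(\nabla_l\alpha_i-\nabla_i\alpha_l)\big]+\lambda r^2\alpha_i=16\pi G\,r^2L_i,\qquad \nabla^i(r^2\alpha_i)=16\pi G\,L, \tag{A1}
$$
where $\nabla$ is the connection of $A(-dt^2+dx^2)$.

The stress tensor is
$$
T_{\mu\nu}=(\rho+p_t)u_\mu u_\nu+(p_r-p_t)n_\mu n_\nu+p_tg_{\mu\nu}+\tau_{\mu\nu}.
$$
As in Ref. [5], the radial unit covector $n_\mu$ has no odd-parity perturbation. In terms of the shear tensor $\Sigma_{\mu\nu}$, the viscous stresses are $\tau_{CD}=-2\mu\Sigma_{CD}$ and $\tau_{xC}=-2\mu_\perp\Sigma_{xC}$. They vanish on the static background. Bulk viscosity does not enter, because odd-parity flows have no expansion.

Write $\delta u_C=r^2\beta Z_C/\sqrt A$, so that $\sqrt A\,u=\partial_t+(\beta-\alpha_t)Z^C\partial_C$. The projected Lie derivative of the metric along this vector is $2\sqrt A\,\Sigma_{\mu\nu}$. It gives
$$
L_t=-(\rho+p_t)r^2\beta,\quad L_x=-\frac{\mu_\perp r^2}{\sqrt A}(\partial_t\alpha_x-\partial_x\alpha_t+\partial_x\beta),\quad L=-\frac{\mu r^2}{\sqrt A}(\beta-\alpha_t).
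$$
Define
$$
\Pi=\frac{r^4}{A}(\partial_t\alpha_x-\partial_x\alpha_t). \tag{A2}
$$
Then Eqs. (A1) become
$$
\partial_t\Pi+\lambda r^2\alpha_x=-\gamma_\perp\Big(\Pi+\frac{r^4}{A}\partial_x\beta\Big)\equiv-\frac{r^2j}{\sqrt A}, \tag{A3}
$$
$$
\partial_x\Pi+\lambda r^2\alpha_t=-m^2r^4\beta, \tag{A4}
$$
$$
\partial_t(r^2\alpha_t)-\partial_x(r^2\alpha_x)=\gamma r^2(\beta-\alpha_t). \tag{A5}
$$
Subtracting $\partial_x$ of (A3) from $\partial_t$ of (A4), and using (A5), gives the fluid equation
$$
m^2r^4\partial_t\beta=\partial_x\frac{r^2j}{\sqrt A}-\lambda\gamma r^2(\beta-\alpha_t). \tag{A6}
$$
Conversely, (A3), (A5) and (A6) imply (A4) for $s\ne0$.

Finally, set
$$
p=\sqrt\lambda\,r\alpha_t,\qquad q=\sqrt\lambda\,r\alpha_x,\qquad z=\frac{\sqrt A\,\Pi}{r^2},\qquad w=mr^2\beta.
$$
Equations (A5), (A2), (A3) and (A6) then become the equations for $p$, $q$, $z$ and $w$ in (3.2). A frictionless surface layer contributes no delta function to (A2), (A3) or (A5), so $p$ and $q$ are continuous across it.

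## Appendix B: Integrals over the dense region

Assume $k\le1/200$. Then $W\ge0.99a^2$, and (2.3) gives $\varepsilon\le0.52k$. With $h=(R^2-r^2)/4\sigma\eta$, Eqs. (2.2) and (2.3) give
$$
\theta=\theta_s\Big(\frac Rr\Big)^3e^{-h},\qquad \theta_s=\frac{k\,a^3}{\eta WR^2}\le\frac{1.02\,k}{\eta a}. \tag{B1}
$$
As $k\to0$, $\varepsilon/k\to1/2$ and $a\theta_s/k\to1/\eta$. We also have
$$
dy=\frac{2\sigma\eta}{r^2\theta}\,dh,\qquad \kappa^2dy=\lambda\eta\,\theta\,dh,\qquad \theta'dy=-\Big(1-\frac{6\sigma\eta}{r^2}\Big)\theta\,dh. \tag{B2}
$$

Let $U=R^2/R_c^2\ge\eta^2/2k\ge100$. The function $h/2-5\ln(R/r)$ is concave in $r^2$ and vanishes at $r=R$. At $r=R_c$ it is at least $(U-1)/8-\tfrac52\ln U>0$. Throughout the layer, therefore,
$$
(R/r)^5\le e^{h/2},\qquad \theta\le\frac{R^2}{r^2}\,\theta\le\theta_s\,e^{-h/2}. \tag{B3}
$$
By (B2), $\theta$ has a single interior extremum, which is a minimum. Combining these facts gives
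$$
\sup\theta=\theta_s,\qquad \int|\theta'|\,dy\le2\theta_s,\qquad \int\theta^2dy\le4k\theta_s,\qquad \int\kappa^2dy\le2\lambda\eta\,\theta_s.
$$

Equation (2.4) and $r^2\ge2\sigma$ give $\delta^2\le2\lambda$, so $\gamma^2\delta^2\le8\zeta^2\lambda\theta^2$. Since $b=(1+\zeta)\theta$ and $\lambda\ge4$,
$$
N\le\theta_s\big[4(1+\zeta)+12k(1+\zeta)^2+6\lambda\eta+96k\zeta^2\lambda\big]\le8\lambda(1+\zeta)^2\frac ka.
$$
Equation (4.9) gives $N_0\le2\lambda k/a$. This proves the first inequality in (4.16).

For the second, $dy=-dr/(r\theta)$ gives
$$
X=\frac{e^{U/2\eta}}{\theta_sU^{3/2}}\int_1^{\sqrt U}\xi^2e^{-\xi^2/2\eta}\,d\xi. \tag{B4}
$$
The integrand exceeds $1/2$ on $[1,2]$, and $U^{-3/2}e^{U/2\eta}$ is increasing for $U>3\eta$. Using $U\ge\eta^2/2k$, (B1) and $\eta<2$, we find $X\ge(a/3)\sqrt k\,e^{\eta/4k}$.

## Appendix C: Static response

Take $\ell=2$, no viscosity, the flat core and $\beta=0$. This is the zero-frequency limit of the model of Ref. [5]. Equations (A2) and (A4) give $\partial_x(r^{-2}\partial_x\Pi)=\kappa^2\Pi/r^2$. The continuous function $Y=\partial_x\Pi/(r^2\Pi)$ thus obeys
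$$
\partial_xY=\frac{\kappa^2}{r^2}-r^2Y^2. \tag{C1}
$$
In the core $\Pi\propto r^4$, so $Y=4\theta/r^2$ at $R_c$. By (C1), $Y$ stays positive.

For small $k$, the argument leading to (B3) also gives $(R/r)^5\le e^{h/4}$. Dropping the last term of (C1) and using (B2) then shows that $Y=\mathcal O(ke^{-3h/4})$. Since $r^2dy=\mathcal O(e^h)\,dh$, the last term contributes only $\mathcal O(k^2)$. Hence
$$
Y(R)=4\eta\int\frac{\theta}{r^2}\,dh+\mathcal O(k^2)=\frac{4k}{a^3}+o(k).
$$

The black-hole solution is $\Pi_0=(r/a)^4$, for which $Y(R)=4\varepsilon/R^3=2k/a^3+o(k)$. Outside the object we can write $\Pi=\Pi_0\,[1-C\int_x^\infty r^2\Pi_0^{-2}dx]$. The integral is $\mathcal O(|\ln k|)$ at the surface, so matching $Y$ gives $C=2k/a^3+o(k)$. At large $r$,
$$
\frac{\Pi}{\Pi_0}=1-\Big[\frac{2k}{5}+o(k)\Big]\Big(\frac ar\Big)^5+\cdots. \tag{C2}
$$
The coefficient of $(a/r)^5$ is, up to normalization, the odd-parity Love number.
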